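\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}{\mathop{\mathrm{avg}}\nolimits}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\wid}{width}

\begin{document}
\title[Disjoint Alberti Representations]{Disjoint Alberti Representations and Singular Poincar\'e Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a measure on a complete separable metric space which has an Alberti representation has one whose curve fragments are pairwise disjoint. A prescribed tangent direction can be preserved. Thus, up to a null set, every Lipschitz differentiability space splits into compact pieces with the product form of Laakso space. We deduce that every compact PI space of analytic dimension one in which rectifiable curves are null carries a continuum of mutually singular doubling measures supporting Poincar\'e inequalities.
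\end{abstract}

\maketitle

\section{Introduction}

The classical proof of Rademacher's theorem combines differentiation along lines with Fubini's theorem. Cheeger \cite{Che99} extended Rademacher's theorem to PI spaces, that is, complete spaces with a doubling measure and a Poincar\'e inequality. In such spaces there are no evident lines and no evident product structure.

One line of research looks for a substitute for Fubini's theorem. An Alberti representation expresses a measure as an average of one-dimensional measures on curve fragments. The idea goes back to \cite{Alb93}. Bate \cite{Bat15} characterized Lipschitz differentiability spaces by such representations, and Alberti and Marchese \cite{AM16} used them to find the directions of differentiability for any measure on $\bbR^n$. There are related decompositions of one-dimensional currents \cite{Smi94,PS12,BCTVW}. All these results allow the curves to overlap, and uncountably many of them may pass through a typical point. They do not give a partition of the space, so they are weaker than Fubini's theorem.

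A second line of research asks whether the metric determines the class of measures for which Rademacher's theorem holds. In Euclidean spaces and Carnot groups such measures are absolutely continuous \cite{DR16,DMMPR}. However, Schioppa \cite{Sch15} found a continuum of mutually singular PI measures on a diamond fractal.

Laakso space \cite{Laa00} is a test case for both questions. It is a quotient of the product of an interval and a Cantor set. Capolli, Pinamonti and Speight \cite{CPS22} used Fubini's theorem on this product to give a direct proof of Rademacher's theorem. They also showed that maximal directional derivatives behave very differently from their Euclidean counterparts. Eriksson-Bique, Pinamonti and Speight \cite{EPS24} then obtained mutually singular PI measures by changing the measure on the Cantor factor.

In this paper we show that the product structure is always present. Let $K$ be the Cantor set. We call a compact set $A$ a \emph{box} if it has continuous coordinates $(\pi,\tau)\colon A\to K\times\bbR$ such that $\tau$ is bi-Lipschitz on each fibre of $\pi$, and the measure is absolutely continuous with respect to a product $m\times\cL^1$ (Definition \ref{defbox}). The fibres of $\pi$ are the \emph{leaves}. Our first main result is the following.

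\begin{theorem}\label{thmbox}
Let $\mu$ be a finite Borel measure on a complete separable metric space $X$. If $\mu$ has an Alberti representation, then $\mu$-almost all of $X$ is covered by countably many pairwise disjoint boxes.

In particular, $\mu$ is an integral of measures which are absolutely continuous with respect to $\cH^1$ and are carried by pairwise disjoint bi-Lipschitz images of compact subsets of $\bbR$.
\end{theorem}

No doubling or dimension hypothesis is made. By \cite{Bat15}, the theorem applies to every Lipschitz differentiability space. The leaves cannot be required to be connected: in the diamond fractal every nonconstant curve meets the countable set of vertices. We can, however, control their direction.

\begin{theorem}\label{thmtangent}
Let $X,\mu$ be as above, let $\varphi\colon X\to\bbR^n$ be Lipschitz and let $b\colon X\to\bbR^n\setminus\{0\}$ be Borel. Suppose $\mu$ has an Alberti representation in which $(\varphi\circ\gamma)'(t)$ is a nonzero multiple of $b(\gamma(t))$ for almost every $\gamma$ and $t$. Then the boxes can be chosen so that every leaf has this property almost everywhere.
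\end{theorem}

For example, let $b$ be a Borel unit vector field on $\bbR^n$ such that $\operatorname{div}(b\mu)$ is a finite measure. Smirnov \cite{Smi94} showed that $\mu$ is a superposition of length measures on curves tangent to $b$. By Theorem \ref{thmtangent}, $\mu$ has an absolutely continuous disintegration along \emph{disjoint} fragments tangent to $b$. To our knowledge this is new for singular $\mu$, even in Euclidean space.

The boxes supply a transversal Cantor set on which the measure can be changed. This leads to our last main result.

\begin{theorem}\label{thmPI}
Let $p>1$ and let $(X,d,\mu)$ be a compact $p$-PI space of analytic dimension one in which every rectifiable curve has measure zero. Then there are mutually singular measures $\nu^\alpha$, $|\alpha|\le 1/2$, with $\nu^0=\mu$, such that each $(X,d,\nu^\alpha)$ is a $p$-PI space of analytic dimension one.
\end{theorem}

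Spaces of analytic dimension one are plentiful \cite{CK15,KS17}, but the conclusion was known only for explicit constructions such as those in \cite{Sch15,EPS24}. Analytic dimension is at most Hausdorff dimension \cite{DMR17}, so the theorem covers \emph{every} compact Ahlfors $Q$-regular PI space with $1<Q<2$. By \cite{DR16}, the interval and the square show that neither endpoint can be included. If $\mu$ supports a $1$-Poincar\'e inequality, we can use any $p>1$. We do not prove that the exponent $1$ is preserved, as it is in \cite{Sch15,EPS24}.

The main difficulty is that a flow of curves may mix at every scale, so that labels attached to the curves cannot be read off from their positions. We overcome this by constructing a Gaussian field which is almost conserved by the flow and has variance close to one at most points (Proposition \ref{field}). Its sources are chosen by a fixed point argument, and a maximum principle bounds its variance. Several other ingredients are borrowed. Rainwater's lemma is used as in \cite{AM16,Bat15}, and width functions come from \cite{ACP10}. Lemma \ref{directed} is a form of the superposition principle \cite[Theorem 8.2.1]{AGS08}. Lemma \ref{partition} says that a divergence operator is narrow in the sense of \cite{PR13}. The measures $\nu^\alpha$ are Riesz products modelled on Schioppa's Bernoulli measures.

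Section \ref{prelim} collects definitions and quoted results. Section \ref{splitting} shows how to split a flow into disjoint parts. Theorems \ref{thmbox} and \ref{thmtangent} are proved in Section \ref{boxes}, and Theorem \ref{thmPI} is proved in Section \ref{singular}.

\section{Preliminaries}\label{prelim}

We write $\Lip(f)$ for the Lipschitz constant and
\[\Lip(f,x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.\]
For a compact metric space $Y$, let $\Lip_1(Y)$ be the set of real $1$-Lipschitz functions vanishing at a fixed base point. It is compact in the uniform norm. The total mass of a measure $P$ is $\|P\|$, and $\avg_B$ denotes an average over $B$.

\subsection{Fragments and Boxes}

Let $\mu$ be a finite Borel measure on a complete separable metric space $X$. A \emph{fragment} is a Lipschitz map from a compact subset of $\bbR$ to $X$ whose metric speed is positive almost everywhere. Fragments are topologized by the Hausdorff distance between their graphs.

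\begin{definition}
An \emph{Alberti representation} of $\mu$ is a $\sigma$-finite Borel measure $P$ on fragments with the following property: if $B$ is Borel and $\cL^1(\gamma^{-1}(B))=0$ for $P$-almost every $\gamma$, then $\mu(B)=0$.
\end{definition}

The representations $\mu=\int\mu_\gamma\dd P(\gamma)$ of \cite{Bat15}, in which $\mu_\gamma$ is absolutely continuous with respect to length on $\gamma$, have this property.

\begin{definition}\label{defbox}
Let $\tau\colon X\to\bbR$ be Lipschitz. A \emph{$\tau$-graph} is a compact set on which $d(x,y)\le C|\tau(x)-\tau(y)|$ for some $C$.

A compact set $A$ is a \emph{$\tau$-box} if there are a continuous map $\pi\colon A\to K$, a finite measure $m$ on $K$ and a constant $C$ such that:
\begin{enumerate}
\item $d(x,y)\le C|\tau(x)-\tau(y)|$ whenever $\pi(x)=\pi(y)$;
\item $(\pi,\tau)_*(\mu|_A)\ll m\times\cL^1$.
\end{enumerate}
A \emph{box} is a $\tau$-box for some $\tau$. We parameterize its leaves by $\tau$.
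\end{definition}

By (1), $(\pi,\tau)$ is a homeomorphism of $A$ onto its image. We say that a countable family $\mathcal T$ of Lipschitz functions \emph{detects} $\mu$ if $\mu$ vanishes on every Borel set which meets all $\tau$-graphs, $\tau\in\mathcal T$, in $\cH^1$-null sets.

\begin{lemma}\label{detect}
Suppose $\mu$ has an Alberti representation such that, for almost every $\gamma$ and $t$, some $\tau\in\mathcal T$ satisfies $(\tau\circ\gamma)'(t)\neq0$. Then $\mathcal T$ detects $\mu$. The hypothesis holds for every Alberti representation if $\mathcal T$ consists of the distances to the points of a countable dense set.
\end{lemma}

\begin{proof}
Consider the closed set of $t$ such that $|\tau(\gamma(s))-\tau(\gamma(t))|\ge|s-t|/j$ whenever $|s-t|\le 1/j$. Each compact piece of this set of diameter at most $1/j$ is mapped by $\gamma$ onto a $\tau$-graph in a bi-Lipschitz way. As $\tau$ and $j$ vary, countably many such pieces cover almost all of the domain of $\gamma$. This proves the first claim. For distance functions, $\sup_\tau|(\tau\circ\gamma)'|$ equals the metric speed almost everywhere; see the proof of \cite[Theorem 1.1.2]{AGS08}.
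\end{proof}

\subsection{Measures on Paths}\label{paths}

Let $Z$ be a compact convex subset of a Banach space. Give $Y=Z\times[0,1]$ the sum metric. Let $\Gamma_L$ be the compact space of $L$-Lipschitz paths $\gamma\colon[0,1]\to Z$, and put $x_t=(\gamma(t),t)$. A finite measure $P$ on $\Gamma_L$ has the \emph{occupation measure} $M_P$ on $Y$ given by
\[\int u\dd M_P=\int\!\int_0^1u(x_t)\dd t\dd P(\gamma).\]
A measure on $Y$ is \emph{diffuse} if it vanishes on the graph of every Lipschitz path.

We will use Rainwater's lemma \cite{Rai69}. Let $\mathcal M$ be a weakly compact convex set of probability measures on a compact metric space. If a finite measure is singular to each member of $\mathcal M$, then it is concentrated on one Borel set which is null for all members of $\mathcal M$.

\subsection{PI Spaces}\label{PIprelim}

A complete space $(X,d,\mu)$ with more than one point is \emph{$p$-PI} if $\mu$ is doubling and there are $C,\lambda\ge1$ such that
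\[\avg_B|f-f_B|\dd\mu\le Cr\big(\avg_{\lambda B}\Lip(f,\cdot)^p\dd\mu\big)^{1/p}\]
for all Lipschitz $f$ and all balls $B$ of radius $r$. Here $f_B$ is the mean of $f$ on $B$.

A function $f$ is \emph{differentiable with respect to} a real Lipschitz function $\varphi$ at $x$ if $\Lip(f-c\varphi,x)=0$ for some $c\in\bbR$. The space has \emph{analytic dimension one} if, for all real Lipschitz $f$ and $\varphi$, this holds at almost every $x$ with $\Lip(\varphi,x)>0$. Equivalently, the charts in Cheeger's theorem are one-dimensional. We use the following facts about compact $p$-PI spaces.

\begin{enumerate}
\item[(P1)] $X$ is quasiconvex \cite[Theorem 17.1]{Che99}. Hence the length distance $\varphi$ to a fixed point is Lipschitz and satisfies $\Lip(\varphi,x)\ge1$ everywhere.
\item[(P2)] For Lipschitz $f$ we have $|f(x)-f(y)|\le Cd(x,y)(\mathcal M(x)+\mathcal M(y))$, where $\mathcal M^p$ is the maximal function of $\Lip(f,\cdot)^p$ over radii at most $2\lambda d(x,y)$ \cite[Theorem 3.2]{HK00}.
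\item[(P3)] If $f_n$ is bounded in $L^1(B)$ and $\Lip(f_n,\cdot)$ is bounded in $L^p(5\lambda B)$, then a subsequence of $f_n$ converges in $L^1(B)$ \cite[Theorem 8.1]{HK00}.
\item[(P4)] A nonzero weak limit of measures on $X$ which are $p$-PI with uniform constants is $p$-PI \cite[Theorem 3]{Kei03}.
\item[(P5)] If the analytic dimension is one and $\varphi$ is as in (P1), then $\mu$ is a countable sum of measures having Alberti representations with $(\varphi\circ\gamma)'\ne0$ almost everywhere \cite[Theorem 6.6]{Bat15}.
\end{enumerate}

\section{Splitting a Flow of Paths}\label{splitting}

In this section we divide the points visited by a flow into disjoint sets, in prescribed proportions, while creating almost no divergence.

\subsection{An Almost Conserved Gaussian Field}

\begin{proposition}\label{field}
Let $Y$ be a compact metric space and $\tau\colon Y\to[0,1]$ be continuous. Let $(x_t)_{0\le t\le1}$ be a random $1$-Lipschitz path in $Y$, defined on a probability space $\Omega$, with $\tau(x_t)=t$. Suppose the law of $x_t$ has no atoms for almost every $t$. Let $M$ be the law of $x_t$ on $\Omega\times[0,1]$.

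For every Borel $W\colon Y\to[0,1]$ and $\varepsilon>0$, there are a finite-dimensional Euclidean space $H$ and a measurable $G\colon\Omega\times[0,1]\to H$ with $|G|^2\le2$ such that
\begin{gather}
\int W|g|^2\dd M\ge\int W\dd M-\varepsilon,\label{variance}\\
\bbE_\xi\sup_{f\in\Lip_1(Y)}\Big|\int_0^1\bbE\big[W(x_t)\langle G,\xi\rangle(f\circ x)'(t)\big]\dd t\Big|\le\varepsilon.\label{conserved}
\end{gather}
Here $g(x_t)$ is the conditional expectation of $G$ given $x_t$ on $\Omega\times[0,1]$, and $\xi$ is a standard Gaussian vector in $H$.
\end{proposition}

\begin{proof}
Since $|G|^2\le2$, both estimates are stable under small changes of $W$ in $L^1(M)$. So we may assume $W$ is Lipschitz. Below, $C$ depends only on $\Lip(W)$ and the diameter of $Y$. We fix $0<\eta<1$ and prove the estimates with $C\eta$ in place of $\varepsilon$.

\smallskip
\emph{Step 1: Parameters.} Let $f_1,\dots,f_n$ be an $\eta$-net in $\Lip_1(Y)$. For any $\rho>0$, normalizing a fine Lipschitz partition of unity gives a Lipschitz map $\chi$ from $Y$ to the unit sphere of some $\bbR^e$ with $\langle\chi(y),\chi(y')\rangle=0$ when $d(y,y')\ge\rho$. Let $\kappa(t)$ be the Hilbert--Schmidt norm of $\bbE[\chi(x_t)\chi(x_t)^T]$. This is continuous in $t$. If $x'$ is an independent copy of $x$, then
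\[\kappa(t)^2=\bbE\langle\chi(x_t),\chi(x'_t)\rangle^2\le\mathbb P\big(d(x_t,x_t')<\rho\big).\]
As there are no atoms, we can fix $\rho$ and $\chi$ so that $\int_0^1\kappa<\eta/n$. Put
\[\delta=\frac{\eta}{1+\Lip(\chi)},\qquad\lambda=\frac1{\delta\eta^2},\qquad r=\frac\eta\lambda.\]
Partition $Y$ into finitely many Borel \emph{cells} of diameter at most $r$ with $M$-null boundaries. Finally let $h=1/N$, $t_k=kh$ and $q=\lambda h$, where $N$ is so large that:
\begin{itemize}
\item $q\le1$, $h\le\eta$ and $h\sum_{k<N}\kappa(t_k)\le\eta/n$;
\item the points whose closed $h$-ball is not contained in their own cell have $M$-measure at most $\eta$.
\end{itemize}
Let $E_k$ be conditional expectation on $\Omega$ given the cell containing $x_{t_k}$. Put $T_k=(1-q)I+qE_k$.

\smallskip
\emph{Step 2: The field.} Let $H=H_1\oplus\dots\oplus H_{N-1}$, where each $H_k$ is a copy of $\bbR^e$. Given \emph{sources} $u_k\colon\Omega\to H_k$, set $\Phi_0=0$, $\Psi_{N-1}=0$ and
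\[\Phi_k=T_k\Phi_{k-1}+u_k,\qquad\Psi_{k-1}=T_k\Psi_k+u_k\qquad(1\le k\le N-1).\]
For $t\in[t_k,t_{k+1})$ let $G=G_k=\Phi_k+\Psi_k$. Note that $\Phi_k$ takes values in $\bigoplus_{j\le k}H_j$ and $\Psi_k$ in $\bigoplus_{j>k}H_j$. The sources cancel in the increments:
\begin{equation}\label{increment}
G_k-G_{k-1}=q(E_k-I)(\Phi_{k-1}-\Psi_k).
\end{equation}
For $f\in\Lip_1(Y)$ define
\[\ell_f(G)=\bbE\big[G_{N-1}(Wf)(x_1)-G_0(Wf)(x_0)\big]-\int_0^1\bbE\big[Gf(x_t)(W\circ x)'(t)\big]\dd t.\]
This is a linear function of the sources, and it acts on each of their coordinates in the same way.

Suppose we are given random variables $a_k\colon\Omega\to[0,1]$, each depending only on the cell of $x_{t_k}$. Let $z_{k,i}\in H_k$ be the value of $\ell_{f_i}$ produced by the single source $\sqrt q\,a_k\chi(x_{t_k})$ at step $k$. With $\Lambda=Nn^2/\eta^2$, define
\[S_k=\Big(I+\Lambda\sum_{i=1}^nz_{k,i}z_{k,i}^T\Big)^{-1},\qquad u_k=\sqrt q\,a_kS_k\chi(x_{t_k}).\]
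Then $0\le S_k\le I$, and $I-S_k$ has rank at most $n$. For $z=z_{k,i}$ we have $\langle z,S_kz\rangle=\langle S_kz,S_k^{-1}S_kz\rangle\ge\Lambda\langle z,S_kz\rangle^2$. Hence $|S_kz|^2\le\langle z,S_kz\rangle\le1/\Lambda$. The $H_k$-component of $\ell_{f_i}(G)$ is $S_kz_{k,i}$, so
\begin{equation}\label{constraints}
|\ell_{f_i}(G)|\le\eta/n\qquad(1\le i\le n).
\end{equation}

The families $(a_k)$ form a finite-dimensional cube, and everything above depends continuously on them. By Brouwer's fixed point theorem we can choose them so that
\begin{equation}\label{fixed}
a_k=\big(1-|E_k\Phi_{k-1}|^2-|E_k\Psi_k|^2\big)_+\qquad(1\le k\le N-1).
\end{equation}

\smallskip
\emph{Step 3: A maximum principle.} Suppose $|\Phi_{k-1}|\le1$. Then \eqref{fixed} gives $a_k^2\le1-|E_k\Phi_{k-1}|^2$. By orthogonality and convexity,
\[|\Phi_k|^2=|T_k\Phi_{k-1}|^2+|u_k|^2\le(1-q)+q|E_k\Phi_{k-1}|^2+qa_k^2\le1.\]
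So $|\Phi_k|\le1$ for all $k$. Backward induction gives $|\Psi_k|\le1$ in the same way, and thus $|G|^2\le2$. Also $E_kG_k$ is the orthogonal sum $E_k\Phi_{k-1}+E_ku_k+E_k\Psi_k$, so
\begin{equation}\label{lower}
|E_kG_k|^2\ge1-a_k.
\end{equation}

\smallskip
\emph{Step 4: The amplitudes $a_k$ are small on average.} For $k\ge j$, let $\Phi_k^j\in\bbR^e$ be the $H_j$-component of $\Phi_k$. Then $\Phi_j^j=u_j$, $\Phi_k^j=T_k\Phi_{k-1}^j$ for $k>j$, and $|\Phi_k^j|\le\sqrt q$. Fix $j$ and put $p_k=\bbE\langle\Phi_k^j,\chi(x_{t_k})\rangle$. Since $0\le I-S_j\le I$ has rank at most $n$,
\[p_j=\sqrt q\,\bbE\big[a_j\langle S_j\chi(x_{t_j}),\chi(x_{t_j})\rangle\big]\ge\sqrt q\,\big(\bbE a_j-n\kappa(t_j)\big).\]
The operator $T_k$ is self-adjoint, so
\[|p_k-p_{k-1}|=\big|\bbE\langle\Phi_{k-1}^j,T_k\chi(x_{t_k})-\chi(x_{t_{k-1}})\rangle\big|\le\sqrt q\Lip(\chi)(qr+h).\]
Here $qr=\eta h\le h$. Let $\beta_j=(\bbE a_j-n\kappa(t_j)-2\eta)_+$. We obtain $\bbE|\Phi_k^j|^2\ge q\beta_j^2$ whenever $0\le t_k-t_j\le\delta$.

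Divide the indices into at most $2/\delta$ blocks, each spanning a time at most $\delta$. If $k$ is the last index of a block, summing over that block gives $q\sum\beta_j^2\le\bbE|\Phi_k|^2\le1$. Over all indices, therefore, $h\sum\beta_j^2\le2/(\lambda\delta)=2\eta^2$. By Cauchy--Schwarz,
\begin{equation}\label{small}
h\sum_{j=1}^{N-1}\bbE a_j\le5\eta.
\end{equation}

\smallskip
\emph{Step 5: Proof of \eqref{variance}.} If $\tau(y)\in[t_k,t_{k+1})$, let $V(y)$ be the value of $E_kG_k$ on the cell of $y$, or $0$ if that cell has probability zero at time $t_k$. Since $|g|^2\ge2\langle g,V\rangle-|V|^2$,
\[\int W|g|^2\dd M\ge\int_0^1\bbE\big[W(x_t)\big(2\langle G,V(x_t)\rangle-|V(x_t)|^2\big)\big]\dd t.\]
Outside a subset of $\Omega\times[0,1]$ of measure $\eta$, the points $x_t$ and $x_{t_k}$ share a cell, so that $V(x_t)=E_kG_k$. Moreover $W(x_t)$ is within $C\eta$ of $E_kW(x_{t_k})$. The right side is therefore at least
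\[h\sum_k\bbE\big[W(x_{t_k})|E_kG_k|^2\big]-C\eta.\]
By \eqref{lower} and \eqref{small}, this is at least $\int W\dd M-C\eta$.

\smallskip
\emph{Step 6: Proof of \eqref{conserved}.} The product rule, summation by parts and \eqref{increment} give
\[\int_0^1\bbE\big[W(x_t)G(f\circ x)'\big]\dd t=\ell_f(G)-q\sum_{k=1}^{N-1}\bbE\big[(\Phi_{k-1}-\Psi_k)(E_k-I)(Wf)(x_{t_k})\big].\]
We have $|(E_k-I)(Wf)(x_{t_k})|\le Cr$ for all $f\in\Lip_1(Y)$. Since $\bbE_\xi|\langle v,\xi\rangle|\le|v|$ for $v\in H$, the last term contributes at most $CNqr=C\eta$ to \eqref{conserved}.

If $\|f-f_i\|_\infty\le\eta$, then $|\langle\ell_f(G)-\ell_{f_i}(G),\xi\rangle|$ is at most
\[C\eta\,\bbE\Big[|\langle G_0,\xi\rangle|+|\langle G_{N-1},\xi\rangle|+\int_0^1|\langle G,\xi\rangle|\dd t\Big].\]
This bound does not depend on $f$, and its expectation in $\xi$ is at most $C\eta$. Finally $\bbE_\xi\max_i|\langle\ell_{f_i}(G),\xi\rangle|\le\eta$ by \eqref{constraints}.
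\end{proof}

\subsection{Directed Measures}

We return to the setting of Section \ref{paths}. A measure $P$ on $\Gamma_L$ is \emph{directed} if for each Lipschitz $f\colon Y\to\bbR$ there is a Borel function $Df$ on $Y$ such that
\[(f\circ x)'(t)=Df(x_t)\qquad\text{for $(P\times\cL^1)$-almost every $(\gamma,t)$.}\]
Thus paths through the same point have the same velocity there.

\begin{lemma}\label{directed}
For every finite measure $P$ on $\Gamma_L$ there is a directed measure $P'$ on $\Gamma_L$ with $M_{P'}=M_P$.
\end{lemma}

\begin{proof}
Assume $\|P\|=1$, and fix a countable dense set $\mathcal F\subset\Lip_1(Y)$. For $f\in\mathcal F$, let $Df(x_t)$ be the conditional expectation of $(f\circ x)'(t)$ given $x_t$ under $P\times\cL^1$. Put $\psi_t=(f\circ x)'(t)-Df(x_t)$. This is bounded, and $\bbE_P[\psi_t\mid x_t]=0$ for almost every $t$.

Given $0\le\theta<h$, cut the paths at the times $t_k=\theta+kh$ and glue the pieces in a Markov way. That is, let $P^h$ be the measure on $\Gamma_L$ under which each piece has the same law as under $P$, and the past and future are conditionally independent given $x_{t_k}$, for each $k$. Then $M_{P^h}=M_P$.

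Put $\Delta_k=\int_{t_k}^{t_{k+1}}\psi_s\dd s$ for the pieces of full length. By Lebesgue's differentiation theorem, the average over $\theta$ of $\sum_k\bbE_P|\Delta_k-h\psi_{t_k}|$ tends to $0$ with $h$. So we can choose $\theta=\theta(h)$ such that, for every $f\in\mathcal F$,
\[\sum_k\bbE_P\big|\bbE_P[\Delta_k\mid x_{t_k}]\big|\to0.\]
Under $P^h$, the variables $\Delta_k-\bbE_P[\Delta_k\mid x_{t_k}]$ are martingale differences of size $O(h)$. Their partial sums are $O(\sqrt h)$ in $L^2$. Hence, for every $t$,
\[\int\Big|f(x_t)-f(x_0)-\int_0^tDf(x_s)\dd s\Big|\dd P^h\to0.\]
Let $P'$ be a weak limit point of $P^h$ as $h\to0$. All these measures have the same occupation measure, and $Df$ can be approximated in $L^1(M_P)$ by continuous functions. So the last integral vanishes for $P'$, which proves the required identity for $f\in\mathcal F$.

If $f_j\to f$ in $\Lip_1(Y)$, then $(f_j\circ x)'\to(f\circ x)'$ weakly in $L^2(P'\times\cL^1)$. The functions of $x_t$ form a closed subspace, so the identity extends to all Lipschitz $f$.
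\end{proof}

\subsection{Partitions with Small Divergence}

Let $P$ be a directed measure on $\Gamma_L$ and let $\mu\le M_P$ be diffuse. For $g\in L^1(\mu)$ define the seminorm
\begin{equation}\label{seminorm}
\|g\|_*=\sup_{\Lip(f)\le1}\int g\,Df\dd\mu.
\end{equation}
It satisfies $\|g\|_*\le(1+L)\|g\|_{L^1(\mu)}$.

\begin{lemma}\label{local}
For every Borel $B\subset Y$ and $\varepsilon>0$, there is a Borel map $g$ from $Y$ to a Euclidean space, vanishing outside $B$, such that
\[|g|^2\le2,\qquad\int|g|^2\dd\mu\ge\mu(B)-\varepsilon,\qquad\bbE_\xi\|\langle g,\xi\rangle\|_*\le\varepsilon.\]
\end{lemma}

\begin{proof}
We may assume $\mu(B)>0$ and $\|P\|=1$. Choose a nonempty compact $A\subset B$ with $\mu(B\setminus A)<\varepsilon/2$ on which $M_P\ll\mu$. Let $U$ be uniform on $[0,1]$ and independent of the path, and set
\[\hat x_t=\big(x_t,\,U\operatorname{dist}(x_t,A)\big).\]
Consider two independent copies. Because of $U$, they coincide at a given time at a point outside $A\times\{0\}$ with probability zero. Since $M_P|_A$ is diffuse, they almost surely meet in $A\times\{0\}$ only at a null set of times. Hence the law of $\hat x_t$ has no atoms for almost every $t$.

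After scaling the metric, apply Proposition \ref{field} to $\hat x$. Take $W=\mathrm d\mu/\mathrm dM_P$ on $A\times\{0\}$ and $W=0$ elsewhere, and restrict the resulting $g$ to $A\times\{0\}\cong A$. As $P$ is directed, for a Lipschitz function $f$ on $Y$ the integral in \eqref{conserved} equals $\int_A\langle g,\xi\rangle Df\dd\mu$. The lemma follows.
\end{proof}

\begin{lemma}\label{partition}
Let $\rho_1,\dots,\rho_n\ge0$ be Borel functions whose sum is $1$ $\mu$-almost everywhere, and let $\varepsilon>0$. There are disjoint Borel sets $B_i\subset\{\rho_i>0\}$, covering $\mu$-almost all of $Y$, such that $\|1_{B_i}-\rho_i\|_*\le\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Assume $\mu\neq0$. Consider Borel tuples $u=(u_1,\dots,u_n)$ with $u_i\ge0$, $\sum u_i=1$ almost everywhere, and $u_i=0$ where $\rho_i=0$. With $\Lambda=2\|\mu\|/\varepsilon$, put
\[J(u)=\sum_i\int u_i^2\dd\mu-\Lambda\sum_i\|u_i-\rho_i\|_*.\]
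Then $J\le\|\mu\|$ and $J(\rho)\ge0$. Fix $\eta>0$, and then $s>0$ so small that
\[6s^2\eta^{-2}+6\Lambda(1+L)s^2\eta^{-3}\le1/2.\]
Given $\theta>0$, choose $u$ with $J(u)\ge\max(0,\sup J-\theta)$. Then $\|u_i-\rho_i\|_*\le\varepsilon/2$.

Fix $i\ne j$ and let $B=\{u_i\ge\eta,\ u_j\ge\eta\}$. Take $g$ from Lemma \ref{local} with tolerance $\varepsilon'$. Put $v=s\langle g,\xi\rangle$ and $\tilde v=v1_{\{|v|\le\eta\}}$. Replacing $(u_i,u_j)$ by $(u_i+\tilde v,u_j-\tilde v)$ gives an admissible tuple $\tilde u$. Pointwise on $Y$ we have $\bbE_\xi\tilde v=0$, $\bbE_\xi v^2=s^2|g|^2$ and $\bbE_\xi v^4\le6s^4|g|^2$. Also $\tilde v^2\ge v^2-v^4/\eta^2$ and $|v-\tilde v|\le v^4/\eta^3$. Therefore
\begin{align*}
\theta\ge\bbE_\xi J(\tilde u)-J(u)&\ge2\bbE_\xi\int\tilde v^2\dd\mu-2\Lambda\bbE_\xi\big(\|v\|_*+(1+L)\|v-\tilde v\|_{L^1(\mu)}\big)\\
&\ge s^2(\mu(B)-\varepsilon')-2\Lambda s\varepsilon'.
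\end{align*}
Letting $\varepsilon'\to0$ gives $\mu(B)\le\theta/s^2$.

So outside a set of measure $n^2\theta/s^2$, at most one coordinate of $u$ is $\eta$ or more. Let $B_i$ be the set where $u_i>0$ and $i$ is the first index of a largest coordinate. Then
\[\|1_{B_i}-u_i\|_{L^1(\mu)}\le n\eta\|\mu\|+n^2\theta/s^2.\]
Choosing $\eta$ and then $\theta$ small completes the proof.
\end{proof}

\section{Construction of Boxes}\label{boxes}

\subsection{Covering a Set by Paths}

Lemma \ref{partition} produces sets, and we need to find paths running through them. We do so by duality. Fix $0<L<L'$. For continuous $u\colon Y\to[0,1]$ let
\[\wid(u)=\max_{\gamma\in\Gamma_{L'}}\int_0^1u(x_t)\dd t.\]

\begin{lemma}\label{width}
There is $w\colon Y\to[0,\wid(u)]$, with Lipschitz constant bounded in terms of $L$ and $L'$ only, such that $(w\circ x)'(t)\ge u(x_t)$ for every path in $\Gamma_L$ and almost every $t$.
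\end{lemma}

\begin{proof}
Extend $u$ by zero to times greater than $1$, and let $R=L'/(L'-L)$. Define
\[w(z,t)=\max\Big\{\int_0^su(\beta(r),r)\dd r-R(s-t)\Big\},\]
where $s\ge t$ and $\beta\colon[0,s]\to Z$ is $L'$-Lipschitz with $\beta(s)=z$. The maximum exists by compactness, and $0\le w\le\wid(u)$. Extending $\beta$ by a segment to $z'$ at speed $L'$, and then waiting for a time $|t-t'|$, shows that
\[w(z',t')\ge w(z,t)-R|z-z'|/L'-2R|t-t'|.\]
This gives the Lipschitz bound.

Let $\gamma\in\Gamma_L$ and $t<1$, and let $(\beta,s)$ be optimal for $x_t$. If $s=t$, extend $\beta$ by $\gamma$ to get $w(x_{t+h})\ge w(x_t)+\int_t^{t+h}u(x_r)\dd r$. If $s>t$, extend $\beta$ by a segment reaching $\gamma(t+h)$ in time $Lh/L'$. For small $h>0$ this is admissible, and it gives $w(x_{t+h})\ge w(x_t)+h$. In both cases the lower right derivative of $w\circ x$ at $t$ is at least $u(x_t)$.
\end{proof}

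\begin{proposition}\label{step}
Let $P$ be a finite measure on $\Gamma_L$, and let $\mu\le M_P$ be a diffuse measure on a compact set $A\subset Y$. For every $\varepsilon>0$ there are disjoint compact sets $A_1,\dots,A_n\subset A$ and measures $P_i$ on $\Gamma_{L'}$ such that:
\begin{enumerate}
\item $\mu(A\setminus\bigcup_iA_i)\le\varepsilon$;
\item $A_i\subset\{(z,t):|z-\gamma_i(t)|\le\varepsilon\}$ for some $\gamma_i\in\Gamma_L$;
\item $\mu|_{A_i}\le M_{P_i}$ and $\sum_i\|P_i\|\le(1+\varepsilon)\|P\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{directed} we may assume $P$ is directed. Partition $\Gamma_L$ into $n$ nonempty Borel sets of diameter at most $\varepsilon$. Let $\gamma_i$ be a point of the $i$th set and $Q_i$ be the restriction of $P$ to it. Choose densities $\rho_i=\mathrm dM_{Q_i}/\mathrm dM_P$ vanishing outside the tubes in (2). Let $B_i$ be given by Lemma \ref{partition} with a small tolerance $\delta$.

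Let $u\colon Y\to[0,1]$ be continuous and let $w$ be as in Lemma \ref{width}. Then $Dw\ge u\ge0$ holds $M_P$-almost everywhere. With $C=C(L,L')$,
\begin{align*}
\int_{B_i}u\dd\mu&\le\int_{B_i}Dw\dd\mu\le\int\rho_iDw\dd\mu+C\delta\le\int Dw\dd M_{Q_i}+C\delta\\
&=\int\big(w(x_1)-w(x_0)\big)\dd Q_i+C\delta\le\|Q_i\|\wid(u)+C\delta.
\end{align*}
The equality holds because $Q_i\le P$ and $P$ is directed.

The measures on $\Gamma_{L'}$ of mass $\|Q_i\|$ form a compact convex set. By the minimax theorem, one of them, say $P_i'$, satisfies
\[\int_{B_i}u\dd\mu-\int u\dd M_{P_i'}\le C\delta\qquad\text{for all continuous }u\colon Y\to[0,1].\]
So the positive part of $\mu|_{B_i}-M_{P_i'}$ has mass at most $C\delta$. Put $P_i=(1+\varepsilon)P_i'$. After removing from $B_i$ a set of $\mu$-measure at most $C\delta(1+\varepsilon)/\varepsilon$, we have $\mu\le M_{P_i}$ on the remainder. Take $\delta$ small, and let $A_i$ be a sufficiently large compact subset of this remainder inside $A$.
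\end{proof}

\subsection{Passage to the Limit}

\begin{proposition}\label{exhaust}
If $\mathcal T$ detects $\mu$, then $\mu$-almost all of $X$ is covered by countably many disjoint $\tau$-boxes with $\tau\in\mathcal T$.
\end{proposition}

\begin{proof}
By exhaustion, it suffices to find such a box of positive measure in any compact set $A_0$ with $\mu(A_0)>0$. Since $\mathcal T$ detects $\mu$, we have $\mu\ll\cH^1$. So a $\tau$-graph is a box with constant $\pi$, and we may assume that all $\tau$-graphs in $A_0$ are null.

Embed $A_0$ isometrically in a Banach space and let $Z$ be its closed convex hull. Rescale each $\tau\in\mathcal T$ affinely so that $\tau(A_0)\subset[0,1]$. Each $\tau$ gives a bi-Lipschitz embedding $x\mapsto(x,\tau(x))$ of $A_0$ in $Y$, under which $\mu|_{A_0}$ becomes diffuse. By linear interpolation, each $\tau$-graph in $A_0$ lies on a Lipschitz path.

Suppose that, for every $\tau$ and every integer $L\geq 1$, the image of $\mu|_{A_0}$ is singular to $M_P$ for all probability measures $P$ on $\Gamma_L$. Apply Rainwater's lemma to each of these countably many families and intersect the resulting sets. We get a subset of $A_0$ of full measure which meets all $\tau$-graphs in $\cH^1$-null sets, a contradiction. Hence there are $\tau$, $L$, a finite measure $P_\varnothing$ on $\Gamma_L$ and a compact $A_\varnothing\subset A_0$ such that $\mu(A_\varnothing)>0$ and $\mu|_{A_\varnothing}\le M_{P_\varnothing}$.

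Let $L_k=(2-2^{-k})L$. Apply Proposition \ref{step} repeatedly, discarding null sets. We get a finitely branching tree with root $\varnothing$, in which each vertex $v$ of depth $k$ carries a compact set $A_v$ and a measure $P_v$ on $\Gamma_{L_k}$. With sufficiently small tolerances, the following hold.
\begin{itemize}
\item Each $v$ has at least one child, and the sets carried by its children are disjoint subsets of $A_v$.
\item $\mu|_{A_v}\le M_{P_v}$. If $k\ge1$, then $A_v$ lies within vertical distance $2^{-k}$ of a path in $\Gamma_{2L}$.
\item The masses carried by the children of $v$ add up to $(1+2^{-k-1})\|P_v\|$. Equality is arranged by enlarging the measures.
\item The compact set $A=\bigcap_k\bigcup_{\operatorname{depth}v=k}A_v$ has $\mu(A)\ge\mu(A_\varnothing)/2$.
\end{itemize}
Identify the space of infinite branches with a compact subset of $K$. Let $\pi(x)$ be the branch determined by $x\in A$. The map $\pi$ is continuous. If $\pi(x)=\pi(y)$, then $d(x,y)\le2L|\tau(x)-\tau(y)|+2^{1-k}$ for every $k$. This gives Definition \ref{defbox}(1).

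Let $[v]$ be the set of branches through a vertex $v$ of depth $k$. The formula
\[m([v])=\|P_v\|\prod_{j>k}(1+2^{-j})\]
is additive, so it defines a finite measure. For every Borel $I\subset[0,1]$,
\[\mu\big(A_v\cap\tau^{-1}(I)\big)\le\|P_v\|\cL^1(I)\le m([v])\cL^1(I).\]
Thus $(\pi,\tau)_*(\mu|_A)\le m\times\cL^1$, and $A$ is a box.
\end{proof}

\begin{theorem*}[Restatement of Theorem \ref{thmbox}]
If $\mu$ has an Alberti representation, then almost all of $X$ is covered by countably many disjoint boxes. In particular, $\mu$ is an integral of absolutely continuous measures on disjoint bi-Lipschitz fragments.
\end{theorem*}

\begin{proof}
Combine Lemma \ref{detect} and Proposition \ref{exhaust}. The second statement is Fubini's theorem in each box.
\end{proof}

\subsection{Prescribing the Direction}

To prove Theorem \ref{thmtangent}, we enlarge the metric so that all graphs point in the desired direction.

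\begin{proof}[Proof of Theorem \ref{thmtangent}]
Let $P$ be the given representation. It suffices to find a suitable box of positive measure in any compact $A$ with $\mu(A)>0$. After shrinking $A$, one coordinate of $b$, say $b_1$, does not vanish on $A$. Normalize $b_1=1$ and put $\tau=\varphi_1$. By Lusin's theorem we may also assume that there are locally constant $c_k\colon A\to\bbR^n$ with $|b-c_k|\le2^{-k}$. The maps $g_k=2^k(\varphi-\tau c_k)$ are Lipschitz on $A$.

Restrict each fragment $\gamma$ to $\gamma^{-1}(A)$. Let $\Theta$ be a finite measure equivalent to $P\times\cL^1$ on the pairs $(\gamma,t)$ with $\gamma(t)\in A$. For almost every pair, $(\varphi\circ\gamma)'=(\tau\circ\gamma)'b(\gamma)$. Hence $(\tau\circ\gamma)'\ne0$ and $|(g_k\circ\gamma)'|\le\Lip(\tau\circ\gamma)$. Choose $0<\varepsilon_k\le2^{-k}$ so that, outside a set of $\Theta$-measure $2^{-k}$,
\[|g_k(\gamma(s))-g_k(\gamma(t))|\le(1+\Lip(\tau\circ\gamma))|s-t|\qquad\text{whenever }|s-t|\le\varepsilon_k.\]
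Define
\[d'(x,y)=d(x,y)+\sup_k\min\big(|g_k(x)-g_k(y)|,\varepsilon_k\big).\]
This metric induces the original topology on $A$. By the Borel--Cantelli lemma, almost every pair satisfies $d'(\gamma(s),\gamma(t))\le C(\gamma,t)|s-t|$ for all $s$. So almost every $\gamma$ splits, up to a null set, into countably many $d'$-Lipschitz fragments. As in Lemma \ref{detect}, $\{\tau\}$ detects $\mu|_A$ in $(A,d')$.

Proposition \ref{exhaust} gives a $\tau$-box of positive measure for $d'$, which is also a box for $d$. Let $\gamma$ be a leaf, parameterized by $\tau$, with $d'$-Lipschitz constant $C$. Then $|(g_k\circ\gamma)'|\le C$ almost everywhere, that is, $|(\varphi\circ\gamma)'-c_k(\gamma)|\le2^{-k}C$. Letting $k\to\infty$ gives $(\varphi\circ\gamma)'=b(\gamma)$.
\end{proof}

\section{Mutually Singular Poincar\'e Measures}\label{singular}

Let $(X,d,\mu)$ be as in Theorem \ref{thmPI}, scaled to have diameter less than $1/2$. Fix $\varphi$ as in (P1). If $\Lip(f-c\varphi,x)=0$, put $Df(x)=c\Lip(\varphi,x)$. Then $D$ is linear and $|Df|=\Lip(f,\cdot)$ almost everywhere. By the density theorem, $Df=D\tilde f$ almost everywhere on $\{f=\tilde f\}$. We now define $\|\cdot\|_*$ by \eqref{seminorm} with this $D$. For a ball $B$ we write $B^*=10\lambda B$, where $\lambda$ is the dilation in the Poincar\'e inequality.

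\subsection{Signs Constant on Leaves}

\begin{lemma}\label{signs}
For each $h\in L^1(\mu)$, the map $f\mapsto\int hDf\dd\mu$ is continuous on $\Lip_1(X)$. There are continuous $\sigma_n\colon X\to[-1,1]$ such that
\[\int(1-\sigma_n^2)\dd\mu\to0,\qquad\int h\sigma_n\dd\mu\to0,\qquad\|h\sigma_n\|_*\to0,\]
uniformly for $h$ in any compact subset of $L^1(\mu)$.
\end{lemma}

\begin{proof}
By (P5), Lemma \ref{detect} and Proposition \ref{exhaust}, almost all of $X$ is covered by disjoint $\varphi$-boxes. Fix one box $A$, with leaves $\gamma_z$. Each leaf lies on a rectifiable curve by (P1), so it is null. We may therefore assume $m$ has no atoms.

Almost everywhere on $A$ we have $Df=\Lip(\varphi,\cdot)(f\circ\gamma_z)'$. So, for some $\tilde h\in L^1(m\times\cL^1)$ independent of $f$,
\[\int_AhDf\dd\mu=\int\Lambda_z(f)\dd m(z),\qquad\Lambda_z(f)=\int\tilde h(z,t)(f\circ\gamma_z)'(t)\dd t.\]
Uniform convergence in $\Lip_1(X)$ implies weak* convergence of $(f\circ\gamma_z)'$. Hence $\Lambda_z$ belongs to the separable space $C(\Lip_1(X))$, and $z\mapsto\Lambda_z$ is Bochner integrable. Summing over the boxes proves the first claim.

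Choose $r_n\colon K\to\{-1,1\}$ tending weak* to zero in $L^\infty(m)$. Approximation by simple functions shows that $\int r_n\Lambda_z\dd m\to0$ in norm. Put $\sigma_n=r_n\circ\pi$ on each box. Summing over the boxes gives the stated limits for each $h$. They persist when $\sigma_n$ is replaced by a continuous function, with values in $[-1,1]$, within $1/n$ of it in $L^1(\mu)$. Both functionals are $1$-Lipschitz in $h$, which gives the uniformity.
\end{proof}

\subsection{Stability of Poincar\'e Constants}

Let $\omega=w\mu$ with $w$ continuous and positive. For a ball $B$ define
\[\mathsf C(\omega,B)=\sup\Big\{\inf_{c\in\bbR}\int_B|f-c|\dd\omega:\ f\text{ Lipschitz},\ \int_{B^*}|Df|^p\dd\omega\le1\Big\}.\]
This is positive and finite.

\begin{lemma}\label{stability}
If $|\alpha|\le1/2$, then $\limsup_n\mathsf C((1+\alpha\sigma_n)\omega,B)\le\mathsf C(\omega,B)$.
\end{lemma}

\begin{proof}
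Put $\omega_n=(1+\alpha\sigma_n)\omega$, and pass to a subsequence realizing the upper limit. Take nearly extremal $f_n$ with $\int_{B^*}|Df_n|^p\dd\omega_n\le1$ and mean zero on $B$. By (P3) and reflexivity we may assume $f_n\to f$ in $L^1(B)$ and $Df_n\rightharpoonup F$ in $L^p(B^*)$.

We claim that $\sigma_nDf_n\rightharpoonup0$ in $L^p(B^*)$. It suffices to test against a bounded $h$ supported in a ball $B'$ with $5\lambda B'\subset B^*$. For $t>0$, let $G_n\subset B'$ be the set where the maximal function of $1_{B^*}|Df_n|^p$ is at most $t^p$. Then $\mu(B'\setminus G_n)\le Ct^{-p}$. By (P2), $f_n$ agrees on $G_n$ with a $Ct$-Lipschitz function on $X$. H\"older's inequality gives
\begin{align*}
\Big|\int h\sigma_nDf_n\dd\mu\Big|&\le Ct\|h\sigma_n\|_*+C\int_{B'\setminus G_n}(|Df_n|+t)\dd\mu\\
&\le Ct\|h\sigma_n\|_*+Ct^{1-p}.
\end{align*}
Let $n\to\infty$ and then $t\to\infty$. Since $p>1$, the claim follows.

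Now integrate $|Df_n|^p\ge|F|^p+p|F|^{p-2}F(Df_n-F)$ over $B^*$ against $\omega_n$. The claim and Lemma \ref{signs} give $\int_{B^*}|F|^p\dd\omega\le1$. By Mazur's lemma, suitable convex combinations of the $f_n$ converge to $f$ in $L^1(B)$ while their derivatives converge to $F$ in $L^p(B^*)$. Hence $\inf_c\int_B|f-c|\dd\omega\le\mathsf C(\omega,B)$. Finally, $\int_B|f_n-c|\dd\omega_n\to\int_B|f-c|\dd\omega$ for each $c$.
\end{proof}

\subsection{Choice of the Weights}

Let $\mathcal B$ consist of the balls of radius $2^{-i}$, $i\ge0$, with centres in a finite $2^{-i-1}$-net. Let $p'$ be the exponent conjugate to $p$.

Fix $B\in\mathcal B$ of radius $r$. By the Poincar\'e inequality and duality, each $f\in\Lip_1(X)$ satisfies
\begin{equation}\label{testing}
\avg_B|f-f_B|\dd\mu<Cr\avg_{B^*}hDf\dd\mu+r^2
\end{equation}
for some continuous $h$ supported in $B^*$ with $\avg_{B^*}|h|^{p'}\dd\mu\le1$. Both sides are continuous in $f$ by Lemma \ref{signs}. By compactness, $h$ can be taken from a finite set $\mathcal F_B$.

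We will choose a subsequence $s_k=\sigma_{n_k}$ and set
\[w_k^\alpha=\prod_{j\le k}(1+\alpha s_j),\qquad\nu_k^\alpha=w_k^\alpha\mu,\qquad\nu_0^\alpha=\mu.\]
Every condition below is imposed for all $|\alpha|\le1/2$, and we usually omit $\alpha$. Put $\ell_1=1$. Once $s_k$ is chosen, choose $\ell_{k+1}<\ell_k/2$ so that $w_k$ varies by a factor of at most $2$ on $B^*$ whenever $B$ has radius at most $\ell_{k+1}$. A ball in $\mathcal B$ has \emph{generation} $k$ if its radius lies in $(\ell_{k+1},\ell_k]$. For such a ball,
\begin{equation}\label{six}
\sup_{B^*}w_j\le6\inf_{B^*}w_j\qquad(j\le k).
\end{equation}

To \emph{freeze} a compact set $\mathcal F\subset L^1(\mu)$ at step $k$, with tolerance $\eta$, means to require
\[\Big|\int hw_{j-1}s_j\dd\mu\Big|+\|hw_{j-1}s_j\|_*\le2^{-j}\eta\qquad(h\in\mathcal F,\ j>k).\]
Then, for $h\in\mathcal F$ and $f\in\Lip_1(X)$, the integrals $\int h\dd\nu_j$ and $\int hDf\dd\nu_j$ converge as $j\to\infty$. For $j\geq k$ they stay within $\eta$ of their values at $j=k$. At step $k$ we freeze:
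\begin{enumerate}
\item[(F1)] the $k$th term of a fixed dense sequence in $C(X)$, with tolerance $1$;
\item[(F2)] $1_B$ and $1_{B^*}$ for each $B$ of generation $k$, with tolerance $\frac12\min_\alpha\nu_k^\alpha(B)$;
\item[(F3)] the functions $(s_i-\alpha)(s_k-\alpha)$ for $i<k$, with tolerance $2^{-k}$;
\item[(F4)] the functions $h/w_k^\alpha$ and $|h/w_k^\alpha|^{p'}$, for $B$ of generation $k$ and radius $r$ and $h\in\mathcal F_B$, with tolerance $\mu(B^*)\min(r,2^{-kp'})$.
\end{enumerate}
We take $n_k$ so large that $s_k$ meets the requirements of the finitely many sets already frozen, and also
\begin{gather}
\mathsf C(\nu_k,B)\le(1+2^{-k})\mathsf C(\nu_{k-1},B)\quad\text{if $B$ has generation less than $k$},\label{Cstep}\\
\Big|\int(s_i-\alpha)(s_k-\alpha)\dd\nu_k\Big|\le2^{-k}\quad\text{if }i<k.\label{orth}
\end{gather}
Lemma \ref{signs} deals with the frozen sets. It also gives \eqref{orth}, because
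\[(s_k-\alpha)(1+\alpha s_k)=(1-\alpha^2)s_k-\alpha(1-s_k^2).\]
Lemma \ref{stability} gives \eqref{Cstep} for each $\alpha$. The logarithms of both sides are Lipschitz in $\alpha$, uniformly in $n_k$, so one choice of $n_k$ serves for all $\alpha$.

\subsection{Conclusion of the Proof}

\begin{theorem*}[Restatement of Theorem \ref{thmPI}]
There are mutually singular measures $\nu^\alpha$, $|\alpha|\le1/2$, with $\nu^0=\mu$, each making $X$ a $p$-PI space of analytic dimension one.
\end{theorem*}

\begin{proof}
The balls of radius $1$ equal $X$. So, by (F1) and (F2), the measures $\nu_j^\alpha$ converge weakly to a nonzero measure $\nu=\nu^\alpha$. Clearly $\nu^0=\mu$.

\smallskip
\emph{Claim.} $(X,d,\nu)$ is a $p$-PI space.

Let $B\in\mathcal B$ have radius $r$ and generation $k$. For $j\le k$, \eqref{six} and the properties of $\mu$ give
\[\nu_j(B^*)\le C\nu_j(B),\qquad\mathsf C(\nu_j,B)\le Cr\,\nu_j(B)^{1-1/p}.\]
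By (F2) and \eqref{Cstep} these also hold for $j>k$, with $C$ independent of $j$ and $B$. Every ball $B(x,r)$ with $r\le1/2$ contains some $B\in\mathcal B$ with $B(x,2r)\subset B^*$. It is also contained in a member of $\mathcal B$ of radius at most $4r$. Hence the $\nu_j$ are $p$-PI with uniform constants, and (P4) proves the claim.

\smallskip
\emph{Claim.} The measures $\nu^\alpha$ are mutually singular.

By (F3) and \eqref{orth},
\[\int\Big(\sum_{k\le n}(s_k-\alpha)\Big)^2\dd\nu^\alpha\le Cn.\]
By the Borel--Cantelli lemma, $n^{-2}\sum_{k\le n^2}s_k\to\alpha$ holds $\nu^\alpha$-almost everywhere. The functions $s_k$ do not depend on $\alpha$, so the measures are concentrated on disjoint Borel sets.

\smallskip
\emph{Claim.} $(X,d,\nu)$ has analytic dimension one.

For Lipschitz $f$, (F1) shows that the measures $(Df)\nu_j$ converge weakly. The limit is dominated by $\Lip(f)\nu$, so it has the form $(D_\nu f)\nu$. The operator $D_\nu$ is linear.

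Let $B\in\mathcal B$ have centre $z$, radius $r$ and generation $k$. Let $h\in\mathcal F_B$ and $f\in\Lip_1(X)$. By (F4), (F2) and \eqref{six},
\begin{gather*}
\int hDf\dd\mu\le\int\frac h{w_k}D_\nu f\dd\nu+r\mu(B^*),\\
\int\Big|\frac h{w_k}\Big|^{p'}\dd\nu\le Cw_k(z)^{1-p'}\mu(B^*),\qquad\nu(B^*)\le Cw_k(z)\mu(B^*).
\end{gather*}
In H\"older's inequality the powers of $w_k(z)$ cancel. Thus \eqref{testing} gives
\begin{equation}\label{final}
\avg_B|f-f_B|\dd\mu\le Cr\big(\avg_{B^*}|D_\nu f|^p\dd\nu\big)^{1/p}+Cr^2.
\end{equation}

Suppose $u$ is Lipschitz and $\avg_{B(x,r)}|D_\nu u|^p\dd\nu\to0$ as $r\to0$. We show that $\Lip(u,x)=0$. We may assume $\Lip(u)\le1$. By \eqref{final} and doubling, the $\mu$-mean oscillation of $u$ on $B(x,2r)$ is $o(r)$. If $r=d(x,y)$ and $|u(y)-u(x)|\ge\varepsilon r$, then the values of $u$ on $B(x,\varepsilon r/4)$ and on $B(y,\varepsilon r/4)$ differ by at least $\varepsilon r/2$. By doubling, the mean oscillation is then at least $c(\varepsilon)r$ with $c(\varepsilon)>0$. This is impossible for small $r$.

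Finally let $f$ and $\psi$ be Lipschitz. Since $\nu$ is doubling, $\nu$-almost every $x$ is an $L^p$ Lebesgue point of both $D_\nu f$ and $D_\nu\psi$. If $\Lip(\psi,x)>0$, the previous paragraph shows that $D_\nu\psi(x)\ne0$. Applying it again to $u=f-c\psi$, with $c=D_\nu f(x)/D_\nu\psi(x)$, gives $\Lip(f-c\psi,x)=0$. This proves the claim and the theorem.
\end{proof}

\end{document}
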